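\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}
\newcommand{\av}[1]{\langle #1\rangle_r}

\begin{document}

\title[Blow-up limits for the sinh-Gordon equation]{A short proof of the classification of blow-up limits for the sinh-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sinh-Gordon equation, mass quantization, Pohozaev identity, holonomy.}
\subjclass[2020]{35J61, 35B44.}

\begin{abstract}
We give a short and elementary proof of the theorem of Jevnikar, Wei and Yang that the local masses of blowing-up solutions of
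$$
\Delta u+h_1e^u-h_2e^{-u}=0\qquad\text{in } B_1\subset\R^2
$$
are $4\pi m(m+1)$ and $4\pi m(m-1)$ for some integer $m$. No bubble is extracted. We work on one circle, found by averaging, where the Pohozaev identity gives one relation between the masses and a linear ordinary differential equation gives another. The coefficients need only satisfy a bound on $\nabla\log h_1$ and $\nabla\log h_2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the concentration of mass for solutions of
\begin{equation}\label{eq}
\Delta u+h_1e^u-h_2e^{-u}=0\qquad\text{in } B_1\subset\R^2,
\end{equation}
with positive coefficients $h_1,h_2$ on the unit disk $B_1$. The equation describes the statistical equilibrium of point vortices of both signs \cite{jm,o}. With constant coefficients it is also the Gauss equation of a surface of constant mean curvature \cite{b,w}.
\medskip

For the Liouville equation, in which the last term is absent, the mass at a blow-up point is a multiple of $8\pi$, and it is exactly $8\pi$ if the boundary oscillation is bounded \cite{bm,li,ls}. For \eqref{eq} there are two masses, and Ohtsuka and Suzuki \cite{os} found a quadratic relation between them. Jost, Wang, Ye and Zhou \cite{jwyz} showed that both are multiples of $8\pi$ when $h_1=h_2$, using the energy identity for harmonic maps. General coefficients were treated by Jevnikar, Wei and Yang \cite{jwy}. They select finitely many bubbling disks, identify the profiles by the Chen--Li theorem \cite{cl}, follow the masses through all scales around each disk, and then merge the disks by induction. The same scheme underlies later work on affine Toda systems \cite{cny,cwyz}. Our purpose is to prove the result of \cite{jwy} without any of these steps.
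\medskip

We consider solutions $u\in C^2(B_1)\cap C(\overline B_1)$ of \eqref{eq}, with positive $h_1,h_2\in C^1(B_1)$, such that
\begin{equation}\label{hyp}
|\nabla\log h_1|,\ |\nabla\log h_2|\le\Lambda,\qquad
\operatorname*{osc}_{\partial B_1}u\le\Lambda,\qquad
\int_{B_1}\bigl(h_1e^u+h_2e^{-u}\bigr)\le\Lambda .
\end{equation}
The local masses of a sequence $u_k$ of such solutions, with coefficients $h_1^k,h_2^k$, are
\begin{equation}\label{mass}
\sigma_1=\lim_{\delta\to0}\lim_{k\to\infty}\frac1{2\pi}\int_{B_\delta}h_1^ke^{u_k},\qquad
\sigma_2=\lim_{\delta\to0}\lim_{k\to\infty}\frac1{2\pi}\int_{B_\delta}h_2^ke^{-u_k}.
\end{equation}
As usual the inner limits are assumed to exist; by Helly's theorem they exist for all $\delta$ along a subsequence. We call $0$ a blow-up point if
\begin{equation}\label{blow}
\bigl(h_1^ke^{u_k}+h_2^ke^{-u_k}\bigr)(z_k)\to\infty\qquad\text{for some } z_k\to0 .
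\end{equation}

\begin{theorem}\label{th}
Let $u_k,h_1^k,h_2^k$ satisfy \eqref{eq} and \eqref{hyp} with $\Lambda$ independent of $k$. Then
$$
(\sigma_1,\sigma_2)=\bigl(2m(m+1),\,2m(m-1)\bigr)\qquad\text{for some } m\in\Z .
$$
If $0$ is a blow-up point, then $m\ne0$.
\end{theorem}

\begin{remark}
Theorem \ref{th} contains \cite[Theorem 1.2]{jwy}. That theorem assumes the same bounds on the oscillation and the mass, that $C^{-1}\le h_\ell^k\le C$ and $\|h_\ell^k\|_{C^3}\le C$ for $\ell=1,2$, and that $|u_k|$ blows up at $0$ and nowhere else. These conditions imply \eqref{hyp} and \eqref{blow}. The two families of pairs listed there correspond to the two signs of $m$.
\end{remark}

\begin{remark}
Condition \eqref{hyp} allows the coefficients to tend to zero. This matters: blow-up at $0$ forces $h_1^k(0)h_2^k(0)\to0$ (Remark \ref{rem-small}), so the lower bounds printed in \cite{jwy} must be relaxed before the result can be applied. Theorem \ref{th} allows the mean field coefficients $h_1=\rho_1H_1/\int H_1e^{u}$, $h_2=\rho_2H_2/\int H_2e^{-u}$. It also covers the solutions of Grossi and Pistoia \cite{gp}, which realize every $m\neq0$.
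\end{remark}

The first assertion of the theorem is equivalent to the two relations
\begin{equation}\label{two}
(\sigma_1-\sigma_2)^2=4(\sigma_1+\sigma_2),\qquad \sigma_1-\sigma_2\in4\Z .
\end{equation}
We prove approximate forms of both for a single solution on an arbitrary circle. The errors are controlled by one quantity, which is small on most small circles. The first relation comes from the Pohozaev identity, as in \cite{os,jwy}. For the second we use the classical $SU(2)$ Lax pair of the sinh-Gordon equation \cite{b,h}. With variable coefficients it is not flat, but its curvature is bounded in $L^2$, so its holonomy around a small circle is close to $1$. On a good circle this holonomy is also close to $e^{\pi\qi(\sigma_1-\sigma_2)/2}$.
\medskip

The closest earlier arguments concern Toda systems of finite type. Lee, Li, Wei, Yang and Zhang \cite[Lemma 2.1]{llwyz} derive a congruence for the local masses of the singular $SU(3)$ system from the holonomy of a unitary connection, and combine it with the Pohozaev identity. We use the same mechanism for \eqref{eq}. Nie \cite{n} reads the masses of constant-coefficient systems from one circle enclosing all the bubbles. There the behavior of the solution on that circle is obtained by rescaling, the Brezis--Merle estimate and elliptic regularity. What we add is the application to \eqref{eq} and Proposition \ref{pr-circle}, which replaces all such asymptotic analysis by one explicit integral. The remaining devices are standard: a choice of radius as in the Courant--Lebesgue lemma, the radial gauge (see \cite{u}) and, for $m\ne0$, a weighted maximum as in \cite[Section 2]{jwy}. No result from these papers is used in the proof.
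\medskip

Section \ref{s:circle} selects the circle. Sections \ref{s:poh} and \ref{s:hol} give the approximate forms of the two relations \eqref{two}, and Section \ref{s:proof} passes to the limit.

\bigskip
\begin{center}
\textbf{Notation}
\end{center}
\medskip

We write $z=x+iy=re^{i\theta}$, and the subscripts $x,y,r,\theta$ on a function denote partial derivatives. The disk of center $p$ and radius $r$ is $B_r(p)$, with $B_r=B_r(0)$, and $\av{g}$ is the mean of $g$ over $\partial B_r$. Area measure in the variable $w$ is $dw$. The constants $C$, and those implicit in $O(\cdot)$, depend only on $\Lambda$.

In Sections \ref{s:circle}--\ref{s:hol}, $u$ is one solution of \eqref{eq} satisfying \eqref{hyp}. We set
\begin{gather*}
f_1=h_1e^u,\qquad f_2=h_2e^{-u},\qquad f=f_1+f_2,\\
\sigma_\ell(r)=\frac1{2\pi}\int_{B_r}f_\ell,\qquad \alpha(r)=\sigma_1(r)-\sigma_2(r).
\end{gather*}
By the divergence theorem, $\av{ru_r}=-\alpha(r)$. An index $k$ marks the same quantities for $u_k$.

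\section{Selection of a circle}\label{s:circle}

The quantity
$$
E(r)=\av{(ru_r+\alpha(r))^2+u_\theta^2}^{1/2}+r^2\av{f}
$$
measures how far $u$ is from a radial harmonic function along $\partial B_r$.

\begin{proposition}\label{pr-circle}
We have
$$
\int_0^{1/2}E(r)\,\frac{dr}r\le C .
$$
In particular, for every $\delta\in(0,\frac12)$ there is $r\in[\delta^2,\delta]$ with $E(r)\le C/|\log\delta|$.
\end{proposition}

\begin{proof}
The Green function of $B_1$ is $\frac1{2\pi}\log\frac{|1-z\bar w|}{|z-w|}$. For $|z|\le\frac12$, both $\log|1-z\bar w|$ and the harmonic extension of $u|_{\partial B_1}$ have gradient at most $C$. Hence Green's formula gives
\begin{equation}\label{green}
(u_x-iu_y)(z)=-\frac1{2\pi}\int_{B_1}\frac{f_1(w)-f_2(w)}{z-w}\,dw+O(1),\qquad |z|\le\tfrac12 .
\end{equation}
Multiply by $z$, so that the left side becomes $ru_r-iu_\theta$. For $|w|<r=|z|$ write $\frac z{z-w}=1+\frac w{z-w}$. The term $1$ contributes $-\alpha(r)$, and therefore
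$$
|ru_r+\alpha(r)-iu_\theta|\le\frac1{2\pi}\int_{B_1}\frac{\min\{r,|w|\}}{|z-w|}\,f(w)\,dw+Cr .
$$
Since the Poisson kernel has mean one, $\av{|z-w|^{-2}}=|r^2-|w|^2|^{-1}$ for $|w|\ne r$. By Minkowski's integral inequality,
$$
\av{(ru_r+\alpha(r))^2+u_\theta^2}^{1/2}
\le\frac1{2\pi}\int_{B_1}\frac{\min\{r,|w|\}}{\sqrt{|r^2-|w|^2|}}\,f(w)\,dw+Cr .
$$
For every $w\neq0$, the substitution $r=t|w|$ gives
$$
\int_0^\infty\frac{\min\{r,|w|\}}{\sqrt{|r^2-|w|^2|}}\,\frac{dr}r
=\int_0^1\frac{dt}{\sqrt{1-t^2}}+\int_1^\infty\frac{dt}{t\sqrt{t^2-1}}=\pi .
$$
By Tonelli's theorem, the first term of $E$ thus contributes at most $\Lambda/2+C$ to the integral. The second contributes $\frac1{2\pi}\int_{B_{1/2}}f\le\Lambda$. The last assertion follows from $\int_{\delta^2}^\delta dr/r=|\log\delta|$.
\end{proof}

\section{The Pohozaev identity}\label{s:poh}

The first relation in \eqref{two} holds on every circle, up to an error controlled by $E$.

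\begin{proposition}\label{pr-poh}
For $0<r<1$,
$$
\bigl|\alpha(r)^2-4\bigl(\sigma_1(r)+\sigma_2(r)\bigr)\bigr|\le E(r)^2+2E(r)+Cr .
$$
\end{proposition}

\begin{proof}
We have
\begin{equation}\label{gradf}
\nabla f=(f_1-f_2)\nabla u+f_1\nabla\log h_1+f_2\nabla\log h_2 .
\end{equation}
Regarding $z$ as a vector of $\R^2$, we get from \eqref{eq} and \eqref{hyp}
$$
\operatorname{div}\Bigl((z\cdot\nabla u)\nabla u-\tfrac12|\nabla u|^2z+fz\Bigr)
=(z\cdot\nabla u)\Delta u+z\cdot\nabla f+2f=\bigl(2+O(|z|)\bigr)f .
$$
Integrate over $B_r$ and divide by $\pi$:
$$
\av{r^2u_r^2-u_\theta^2}+2r^2\av f=4\bigl(\sigma_1(r)+\sigma_2(r)\bigr)+O(r).
$$
Since $\av{ru_r}=-\alpha(r)$, we have $\av{r^2u_r^2}=\alpha(r)^2+\av{(ru_r+\alpha(r))^2}$, and the claim follows.
\end{proof}

\section{Holonomy around a circle}\label{s:hol}

We turn to the second relation in \eqref{two}. We use the quaternions, with units $\qi,\qj,\qk$ and commutator $[p,q]=pq-qp$. Recall that $|pq|=|p||q|$, $\overline{pq}=\bar q\,\bar p$, and
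$$
[\qi,\qj]=2\qk,\qquad[\qj,\qk]=2\qi,\qquad[\qk,\qi]=2\qj .
$$

\begin{proposition}\label{pr-hol}
For $0<r<1$,
$$
\Bigl|\sin\frac{\pi\alpha(r)}4\Bigr|\le C\bigl(E(r)+E(r)^{1/2}+r\bigr).
$$
\end{proposition}

\begin{proof}
Let $a=\sqrt{f_1/8}$ and $b=\sqrt{f_2/8}$, so that $a+b\le\sqrt f$. Define
$$
P=\tfrac14u_y\,\qi+(a+b)\,\qj,\qquad Q=-\tfrac14u_x\,\qi+(a-b)\,\qk .
$$
The curvature $F=P_y-Q_x+[P,Q]$ equals
\begin{align*}
F=\bigl(\tfrac14\Delta u+2a^2-2b^2\bigr)\,\qi
&+\bigl((a_y-\tfrac12au_y)+(b_y+\tfrac12bu_y)\bigr)\,\qj\\
&-\bigl((a_x-\tfrac12au_x)-(b_x+\tfrac12bu_x)\bigr)\,\qk .
\end{align*}
The coefficient of $\qi$ vanishes by \eqref{eq}. Moreover
$$
\nabla a-\tfrac12a\nabla u=\tfrac12a\nabla\log h_1,\qquad
\nabla b+\tfrac12b\nabla u=\tfrac12b\nabla\log h_2 .
$$
Hence $|F|\le\Lambda\sqrt f$, and by the Cauchy--Schwarz inequality
\begin{equation}\label{curv}
\int_{B_r}|F|\le Cr .
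\end{equation}

In polar coordinates $P\,dx+Q\,dy=U\,dr+V\,d\theta$, where
$$
U=P\cos\theta+Q\sin\theta,\qquad V=r(Q\cos\theta-P\sin\theta),
$$
and the chain rule gives $U_\theta-V_r+[U,V]=rF$. Along each ray, solve the linear equation
$$
\psi_r=U\psi,\qquad\psi(0,\theta)=1 .
$$
The coefficient $U$ is $C^1$ on $[0,1)\times\R$ and $2\pi$-periodic in $\theta$. So the same is true of $\psi$, and $(\psi_\theta)_r=U_\theta\psi+U\psi_\theta$. As $U$ is purely imaginary, $\bar\psi_r=-\bar\psi U$. It follows that $|\psi|=1$ and
$$
\partial_r\bigl(\bar\psi\,(\psi_\theta-V\psi)\bigr)=\bar\psi\,\bigl(U_\theta-V_r+[U,V]\bigr)\psi=r\,\bar\psi F\psi .
$$
At $r=0$ both $\psi_\theta$ and $V$ vanish. Integrating along the rays and using \eqref{curv}, we obtain
\begin{equation}\label{ode}
\int_0^{2\pi}|\psi_\theta-V\psi|(r,\theta)\,d\theta\le\int_{B_r}|F|\le Cr .
\end{equation}

Now fix $r$ and write $\alpha=\alpha(r)$. Since
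$$
V=-\tfrac14ru_r\,\qi-r(a+b)\sin\theta\;\qj+r(a-b)\cos\theta\;\qk ,
$$
we have $|V-\frac\alpha4\qi|\le\frac14|ru_r+\alpha|+r\sqrt f$. By \eqref{ode} and the Cauchy--Schwarz inequality,
$$
\int_0^{2\pi}\bigl|\partial_\theta\bigl(e^{-\qi\alpha\theta/4}\psi\bigr)\bigr|\,d\theta
=\int_0^{2\pi}\bigl|\psi_\theta-\tfrac\alpha4\qi\psi\bigr|\,d\theta
\le C\bigl(E(r)+E(r)^{1/2}+r\bigr).
$$
Because $\psi(r,2\pi)=\psi(r,0)$ has norm one, the left side is at least $|e^{-\qi\pi\alpha/2}-1|=2|\sin(\pi\alpha/4)|$.
\end{proof}

\section{Passage to the limit and proof of Theorem \ref{th}}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{th}]
Fix $\delta\in(0,\frac12)$. By Proposition \ref{pr-circle} there are $r_k\in[\delta^2,\delta]$ with $E^k(r_k)\le C/|\log\delta|$. Let $(\tau_1,\tau_2)$ be a limit point of the bounded sequence $(\sigma_1^k(r_k),\sigma_2^k(r_k))$. Propositions \ref{pr-poh} and \ref{pr-hol} give
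$$
\bigl|(\tau_1-\tau_2)^2-4(\tau_1+\tau_2)\bigr|+\Bigl|\sin\frac{\pi(\tau_1-\tau_2)}4\Bigr|\le\frac C{|\log\delta|^{1/2}} .
$$
By monotonicity, $\lim_k\sigma_\ell^k(\delta^2)\le\tau_\ell\le\lim_k\sigma_\ell^k(\delta)$. Thus $\tau_\ell\to\sigma_\ell$ as $\delta\to0$, which proves \eqref{two}. Write $\sigma_1-\sigma_2=4m$ with $m\in\Z$. Then $\sigma_1+\sigma_2=4m^2$, that is,
$$
\sigma_1=2m(m+1),\qquad\sigma_2=2m(m-1).
$$

It remains to show that \eqref{blow} implies $\sigma_1+\sigma_2>0$. Fix $\delta\in(0,\frac12)$ again, let $p_k$ maximize $(\delta-|z|)^2f^k(z)$ over $\overline B_\delta$, and put $\e_k=f^k(p_k)^{-1/2}$. By \eqref{blow} the maximum tends to infinity, so $4\e_k\le\delta-|p_k|$ for large $k$. On $B_{2\e_k}(p_k)$ we then have $\delta-|z|\ge\frac12(\delta-|p_k|)$, and hence $f^k\le4\e_k^{-2}$. For $z\in B_{\e_k}(p_k)$, splitting the integral in \eqref{green} at $|w-z|=\e_k$ gives
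$$
|\nabla u_k(z)|\le\frac4{\e_k}+\frac\Lambda{2\pi\e_k}+C\le\frac C{\e_k}.
$$
By \eqref{gradf}, $|\nabla\log f^k|\le|\nabla u_k|+\Lambda$. Therefore $f^k\ge e^{-C}\e_k^{-2}$ on $B_{\e_k}(p_k)\subset B_\delta$, and $\int_{B_\delta}f^k\ge\pi e^{-C}$ for large $k$. Since $C$ does not depend on $\delta$, we get $\sigma_1+\sigma_2>0$, so $m\neq0$.
\end{proof}

We close by justifying the claim made in the introduction about the size of the coefficients. It was not used above.

\begin{remark}\label{rem-small}
If $m\ne0$, then $h_1^k(0)h_2^k(0)\to0$. Indeed, by symmetry we may assume $m>0$. Then there is $r_0>0$ such that $\lim_k\alpha^k(r)\ge3$ for $0<r\le r_0$. By dominated convergence, for $0<s<t<r_0$,
$$
\lim_{k\to\infty}\bigl(\langle u_k\rangle_s-\langle u_k\rangle_t\bigr)=\lim_{k\to\infty}\int_s^t\alpha^k(r)\,\frac{dr}r\ge3\log\frac ts .
$$
Jensen's inequality on circles and Fatou's lemma now yield
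$$
\liminf_{k\to\infty}\int_{B_1}e^{u_k}\int_{B_1}e^{-u_k}\ge4\pi^2\int_0^{r_0}\!\!\int_0^t\Bigl(\frac ts\Bigr)^3st\,ds\,dt=\infty .
$$
On the other hand, \eqref{hyp} gives $h_1^k(0)h_2^k(0)\int_{B_1}e^{u_k}\int_{B_1}e^{-u_k}\le e^{2\Lambda}\Lambda^2$.
\end{remark}

\end{document}
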